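\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of a noncentral limit theorem]
{An elementary proof of the noncentral limit theorem for the generalized
Rosenblatt process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Nualart showed by Malliavin calculus that, when one of its exponents
tends to $-\frac12$, a generalized Rosenblatt process of order $q$ converges
stably to a process of order $q-1$ multiplied by an independent standard normal
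variable. We deduce their theorem from one pointwise inequality between power
functions, followed by conditioning. The argument uses no Malliavin calculus,
contractions, cumulants or discretization, and the normalizing constant is never
computed. It also gives stable convergence in $C([0,T])$ and a rate in the
quadratic Wasserstein distance, for every $q$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Brownian motion $W=\{W_x,\ x\in\RR\}$ indexed by the whole line, with
$W_0=0$, and write $I_q$ for the associated Wiener--It\^o integral of order
$q\ge1$. For $\gamma=(\gamma_1,\dots,\gamma_q)$ put
$\bar\gamma=\gamma_1+\dots+\gamma_q$, and let
\[
\Delta_q=\Big\{\gamma\in\big(-1,-\tfrac12\big)^q:\
\bar\gamma>-\tfrac{q+1}2\Big\}.
\]
The {\it generalized Rosenblatt} (or {\it generalized Hermite}) {\it process}
with exponent $\gamma\in\Delta_q$ is
\begin{equation}\label{def}
Z_\gamma(t)=A_\gamma I_q(h_{\gamma,t}),\qquad
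h_{\gamma,t}(x)=\int_0^t\prod_{i=1}^q(s-x_i)_+^{\gamma_i}\,ds,\qquad t\ge0.
\end{equation}
Here $u_+^b$ equals $u^b$ for $u>0$ and $0$ otherwise, and $A_\gamma>0$ is
determined by $E[Z_\gamma(1)^2]=1$. The case $q=1$ is fractional Brownian motion.
The case $q=2$ is due to Maejima and Tudor \cite{MaTu}, and contains the
Rosenblatt process of Taqqu \cite{Ta}.

Write $\gamma=(\gamma_1,\beta)$ and let $\gamma_1\uparrow-\frac12$. For $q=2$, Bai
and Taqqu \cite[Theorem 2.2]{BaiTa2} found that $Z_\gamma$ converges in law to
$\eta Z_\beta$, where $\eta$ is standard normal and independent of $Z_\beta$. They
proved this once by computing all the cumulants, and once by discretizing the
kernel. The main theorem of Bell and Nualart \cite[Theorem 4.4]{BeNu} states that
$Z_\gamma(t)$ converges {\it stably} to $\eta Z_\beta(t)$, for every $q\ge2$. Their
proof starts from a limit theorem of Nourdin and Nualart for Skorohod integrals
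\cite{NoNu} and turns it into conditions on the contractions of the kernel. These
are verified by means of fourfold singular integrals and an exact formula for
$A_\gamma$ in terms of Beta functions.

Our purpose is to give a short, direct proof of the theorem of Bell and Nualart
(Theorem \ref{main} below). Set $\eps=-1-2\gamma_1$ and fix $a$ with
$(a,\beta)\in\Delta_q$. We show that, for small $\eps$,
\begin{equation}\label{key}
\big|\sqrt\eps\,h_{\gamma,t}-\varphi_\eps\otimes h_{\beta,t}\big|
\le 2\eps^{1+a}\,h_{(a,\beta),t},\qquad\text{where}\quad
\varphi_\eps(x)=\sqrt\eps\,|x|^{\gamma_1}\one_{\{x<-1/\eps\}}.
\end{equation}
The error is dominated by a small multiple of one fixed kernel of the same family,
so no integral is left to estimate. The function $\varphi_\eps$ has norm close to
$1$ and is supported in the remote past. Its Wiener integral is the Gaussian factor
in the limit, and stability follows by conditioning on the rest of the path.

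The picture behind \eqref{key} belongs to Bai and Taqqu, who explain heuristically
in \cite[Remark 2.1]{BaiTa2} that the first factor behaves like a frozen,
independent Gaussian variable. Their discretization proof is the closest
predecessor of ours. The conditioning is the classical argument for mixing
convergence, going back to R\'enyi \cite{Re}; see also \cite{AlEa}. A general
theory relating products of kernels to products of Gaussian variables in the limit
is developed by Assaad \cite{As}, and is not needed here. What we add is the
domination \eqref{key}, which reduces the theorem to that classical argument.

Two closing remarks treat functional convergence and the rate; the main proof does
not depend on them. The Brownian limit at the face $\bar\gamma=-\frac{q+1}2$ is a
separate result of \cite{BaiTa2,BeNu}, which we do not revisit.

\section{Preliminaries}

\subsection{Multiple stochastic integrals}
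Let $(\Omega,\mathcal F,P)$ be the space carrying $W$. The norms of $L^2(\RR^p)$
and $L^2(\Omega)$ are written $\|\cdot\|$ and $\|\cdot\|_2$, and
$W(\varphi)=I_1(\varphi)$. We need two facts, both immediate from the construction
of the integral (see \cite[Section 1.1.2]{Nu}). First, $I_p$ is linear and
\begin{equation}\label{iso}
\|I_p(f)\|_2=\sqrt{p!}\,\|\tilde f\|\le\sqrt{p!}\,\|f\|,
\end{equation}
where $\tilde f$ is the symmetrization of $f$.

Second, for $M>0$ let $\GG_M$ be the completed $\sigma$-field generated by
$\{W_x,\ x\ge-M\}$. Suppose that $\varphi\in L^2(\RR)$ vanishes on $[-M,\infty)$
and that $g\in L^2(\RR^p)$ vanishes outside $[-M,\infty)^p$. Then $I_p(g)$ is
$\GG_M$-measurable, $W(\varphi)$ has law $N(0,\|\varphi\|^2)$ and is independent of
$\GG_M$, and
\begin{equation}\label{fact}
I_{p+1}(\varphi\otimes g)=W(\varphi)\,I_p(g).
\end{equation}
Indeed, for $\varphi=\one_{B_0}$ and $g=\one_{B_1\times\dots\times B_p}$, with
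pairwise disjoint bounded Borel sets $B_i$, both sides equal
$\prod_{i=0}^pW(\one_{B_i})$ by definition. Linearity and density give the general
case.

\subsection{Stable convergence}
Throughout, $\eta$ is a standard normal variable defined on an extension of the
probability space and independent of $\mathcal F$. Let $S$ be a measurable
functional of $W$, so that $\eta S$ has conditional law $N(0,S^2)$ given $W$.
Random variables $F_n$ {\it converge stably} to $\eta S$ when
\begin{equation}\label{stable}
E\big[Ue^{i\lambda F_n}\big]\longrightarrow
E\big[Ue^{i\lambda\eta S}\big]=E\big[Ue^{-\lambda^2S^2/2}\big]
\end{equation}
for all real $\lambda$ and all bounded $\mathcal F$-measurable $U$.

\section{A noncentral limit theorem for multiple stochastic integrals}

The probabilistic part of the argument is the following observation about kernels
that are close to a tensor product.

\begin{proposition}\label{prop}
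Let $q\ge2$, $f_n\in L^2(\RR^q)$ and $g\in L^2(\RR^{q-1})$. Suppose that there are
functions $\varphi_n\in L^2(\RR)$ and positive numbers $M_n\to\infty$ such that:
\begin{itemize}
\item[(i)] $\varphi_n$ vanishes on $[-M_n,\infty)$, and $\|\varphi_n\|\to1$;
\item[(ii)] $\|f_n-\varphi_n\otimes g\|\to0$.
\end{itemize}
Put $F_n=I_q(f_n)$ and $S=I_{q-1}(g)$. Then $\|F_n\|_2\to\|S\|_2$, and $F_n$
converges stably to $\eta S$.
\end{proposition}

\begin{proof}
Let $g_n=g\,\one_{[-M_n,\infty)^{q-1}}$ and $S_n=I_{q-1}(g_n)$. Since
$\|g_n-g\|\to0$, condition (ii) also holds with $g_n$ in place of $g$. By
\eqref{iso} and \eqref{fact},
\begin{equation}\label{approx}
\|S_n-S\|_2\to0,\qquad \|F_n-W(\varphi_n)S_n\|_2\to0.
\end{equation}
By independence, $\|W(\varphi_n)S_n\|_2=\|\varphi_n\|\,\|S_n\|_2\to\|S\|_2$, which
gives the first assertion.

In \eqref{stable} we may replace $U$ by $E[U\,|\,W]$, and so assume that $U$ is a
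functional of $W$. The variables $U_n=E[U\,|\,\GG_{M_n}]$ are then uniformly
bounded, and tend to $U$ in $L^2(\Omega)$ by martingale convergence. Using
\eqref{approx}, and then conditioning on $\GG_{M_n}$, we get
\[
E\big[Ue^{i\lambda F_n}\big]
=E\big[U_ne^{i\lambda W(\varphi_n)S_n}\big]+o(1)
=E\big[U_ne^{-\lambda^2\|\varphi_n\|^2S_n^2/2}\big]+o(1).
\]
The last integrand is uniformly bounded and tends to $Ue^{-\lambda^2S^2/2}$ in
probability, so \eqref{stable} holds.
\end{proof}

\section{The generalized Rosenblatt process}

Two lemmas precede the theorem. The first is the known fact that \eqref{def} makes
sense (see \cite{BaiTa1}); we prove it for completeness.

\begin{lemma}\label{lemL2}
If $q\ge1$, $\gamma\in\Delta_q$ and $t\ge0$, then $h_{\gamma,t}\in L^2(\RR^q)$.
\end{lemma}

\begin{proof}
For $-1<b<-\frac12$ and $r\ne s$, the substitution $x=\min(r,s)-|s-r|u$ gives
\[
\int_\RR(s-x)_+^b(r-x)_+^b\,dx=c_b\,|s-r|^{2b+1},\qquad
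c_b=\int_0^\infty u^b(1+u)^b\,du<\infty.
\]
By Tonelli's theorem,
$\|h_{\gamma,t}\|^2=c_{\gamma_1}\cdots c_{\gamma_q}
\int_{[0,t]^2}|s-r|^{2\bar\gamma+q}\,dr\,ds$, and $2\bar\gamma+q>-1$.
\end{proof}

As $h_{\gamma,1}$ is nonnegative and nonzero, so is its symmetrization. Hence
$A_\gamma=1/\|I_q(h_{\gamma,1})\|_2$ is finite and positive.

The second lemma is the inequality on which the proof rests.

\begin{lemma}\label{lemkey}
Let $-1<a\le b<0$ and $M>0$. For all $s\in[0,M]$ and $x\in\RR$,
\[
\big|(s-x)_+^b-|x|^b\one_{\{x<-M\}}\big|\le2M^{b-a}(s-x)_+^a.
\]
\end{lemma}

\begin{proof}
Note that $0\le b-a<1$. If $x\ge-M$, then $s-x\le2M$, so
\[
(s-x)_+^b\le(2M)^{b-a}(s-x)_+^a\le2M^{b-a}(s-x)_+^a.
\]
If $x<-M$, then $s-x=|x|+s$, and
\[
0\le|x|^b-(|x|+s)^b\le M|x|^{b-1}\le M^{b-a}|x|^a\le2M^{b-a}(s-x)^a.
\]
The last three inequalities use, in turn, the mean value theorem, $|x|>M$, and
$s-x\le2|x|$.
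\end{proof}

We now come to the theorem of Bell and Nualart. Its hypothesis on $\beta$ is no
restriction: $\beta\in\Delta_{q-1}$ holds exactly when $(\gamma_1,\beta)\in\Delta_q$
for all $\gamma_1<-\frac12$ close enough to $-\frac12$. Since $Z_\gamma$ is unchanged
when the exponents are permuted, any of them can play the role of $\gamma_1$.

\begin{theorem}\label{main}
Let $q\ge2$, $\beta=(\gamma_2,\dots,\gamma_q)\in\Delta_{q-1}$ and $t\ge0$, and put
$\gamma=(\gamma_1,\beta)$. When $\gamma_1\uparrow-\frac12$, $Z_\gamma(t)$ converges
stably to $\eta Z_\beta(t)$, whose conditional law given $W$ is
$N(0,Z_\beta(t)^2)$.
\end{theorem}

\begin{proof}
Fix $a$ with $(a,\beta)\in\Delta_q$, and let $\gamma_1$ tend to $-\frac12$ along any
sequence in $[a,-\frac12)$. Put
\[
\eps=-1-2\gamma_1\in(0,1),\qquad M=1/\eps,\qquad
\varphi_\eps(x)=\sqrt\eps\,|x|^{\gamma_1}\one_{\{x<-M\}}.
\]
We apply Proposition \ref{prop} to the kernels $\sqrt\eps\,h_{\gamma,t}$, with
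$g=h_{\beta,t}$.

\medskip\noindent
{\it Step 1.} Condition (i) holds, because $M\to\infty$ and
\[
\|\varphi_\eps\|^2=\eps\int_{1/\eps}^\infty u^{-1-\eps}\,du=\eps^\eps\to1.
\]

\medskip\noindent
{\it Step 2.} Let $\eps$ be so small that $M\ge t$. Take $b=\gamma_1$ and $x=x_1$ in
Lemma \ref{lemkey}, multiply by $\sqrt\eps\prod_{i=2}^q(s-x_i)_+^{\gamma_i}$, and
integrate over $s\in[0,t]$. Since
$\sqrt\eps\,M^{\gamma_1-a}=\eps^{1+a+\eps/2}\le\eps^{1+a}$, we obtain \eqref{key}
almost everywhere on $\RR^q$. Therefore
\begin{equation}\label{norm}
\big\|\sqrt\eps\,h_{\gamma,t}-\varphi_\eps\otimes h_{\beta,t}\big\|
\le2\eps^{1+a}\,\|h_{(a,\beta),t}\|.
\end{equation}
The right side tends to zero, by Lemma \ref{lemL2} and because $a>-1$. This is
condition (ii).

\medskip\noindent
{\it Step 3.} By Proposition \ref{prop}, $\sqrt\eps\,I_q(h_{\gamma,t})$ is bounded in
$L^2(\Omega)$ and converges stably to $\eta I_{q-1}(h_{\beta,t})$. For $t=1$, the
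convergence of norms in the same proposition reads
$\sqrt\eps/A_\gamma\to1/A_\beta$. Consequently
\[
Z_\gamma(t)=\frac{A_\gamma}{\sqrt\eps}\cdot\sqrt\eps\,I_q(h_{\gamma,t})
\]
converges stably to $\eta A_\beta I_{q-1}(h_{\beta,t})=\eta Z_\beta(t)$.
\end{proof}

\medskip\noindent
{\bf Remark 1.} The theorem extends to the whole path, and all the exponents may
vary: {\it if $\gamma=(\gamma_1,\gamma')\in\Delta_q$ tends to $(-\frac12,\beta)$,
where $\beta\in\Delta_{q-1}$, then
\[
E[U\Phi(Z_\gamma)]\to E[U\Phi(\eta Z_\beta)]
\]
for every bounded random variable $U$ on $(\Omega,\mathcal F)$ and every bounded
continuous function $\Phi$ on $C([0,T])$.} For $q=2$ and $U=1$ this is
\cite[Theorem 2.2]{BaiTa2}.

To prove it, note first that $\alpha\mapsto h_{\alpha,t}$ is continuous from
$\Delta_p$ to $L^2(\RR^p)$. Indeed, $u^b\le u^{b'}+u^{b''}$ for $u>0$ and
$b'\le b\le b''$. So when $\alpha$ ranges over a closed cube in $\Delta_p$, the
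integrand defining $h_{\alpha,t}$ is at most the sum of the integrands at the
vertices. By Lemma \ref{lemL2}, dominated convergence applies, first in $s$ and then
in $x$.

Now $(a,\gamma')\in\Delta_q$ for $\gamma'$ near $\beta$, and \eqref{norm} holds with
$\gamma'$ in place of $\beta$. By the continuity just proved, we still have
$\|\sqrt\eps\,h_{\gamma,t}-\varphi_\eps\otimes h_{\beta,t}\|\to0$ for each $t$. As
$\varphi_\eps$ does not depend on $t$, Proposition \ref{prop} and Step 3 apply to
every linear combination $\sum_k\lambda_kZ_\gamma(t_k)$. Thus the finite-dimensional
distributions converge under each probability $U\,dP$ with bounded density $U$.

For tightness, observe that $h_{\gamma,t}-h_{\gamma,s}$ is a diagonal translate of
$h_{\gamma,t-s}$ for $s<t$, and that
$h_{\gamma,t}(tx)=t^{\bar\gamma+1}h_{\gamma,1}(x)$. By \eqref{iso},
$\|Z_\gamma(t)-Z_\gamma(s)\|_2=|t-s|^H$ with
$H=\bar\gamma+1+\frac q2\in(\frac12,1)$. The hypercontractive bound
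$E[I_q(f)^4]\le C_q\|I_q(f)\|_2^4$ (see \cite[Theorem 2.7.2]{NoPe}) then gives, as in
\cite{BaiTa2,BeNu},
\[
E\big[|Z_\gamma(t)-Z_\gamma(s)|^4\big]\le C_{q,T}\,|t-s|^2,\qquad s,t\in[0,T].
\]
Since $Z_\gamma(0)=0$, Kolmogorov's criterion provides continuous versions whose laws
are tight under $P$, hence under $U\,dP$. This proves the claim for bounded densities
$U$, and by linearity for all bounded $U$.

\medskip\noindent
{\bf Remark 2.} Taking $M=1$ in Lemma \ref{lemkey} gives a rate. Let $d_2(X,Y)$ be
the infimum of $\|X'-Y'\|_2$ over all couplings $(X',Y')$ of the laws of $X$ and $Y$.
Then, {\it with $\beta$, $a$ and $\gamma_1\in[a,-\frac12)$ as in the proof of Theorem
\ref{main},}
\begin{equation}\label{rate}
d_2\big(Z_\gamma(1),\eta Z_\beta(1)\big)\le C\sqrt{-1-2\gamma_1}.
\end{equation}
Here and below $C$ denotes constants depending only on $a$ and $\beta$. This order of
convergence appears in \cite[Section 5]{BaiTa2} for $q=2$, and in
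\cite[Remark 2]{BeNu} for smooth test functions.

To prove \eqref{rate}, put $g=h_{\beta,1}$ and
$\psi(x)=\sqrt\eps\,|x|^{\gamma_1}\one_{\{x<-1\}}$. Then $\|\psi\|=1$, and the
argument of Step 2 gives $\|\sqrt\eps\,h_{\gamma,1}-\psi\otimes g\|\le C\sqrt\eps$.
Instead of truncating $g$, we project it. For $2\le j\le q$, let $\Pi_j$ be the
orthogonal projection onto $\psi^\perp$ acting in the variable $x_j$, and let
$g^\circ=\Pi_2\cdots\Pi_qg$. For $s\in[0,1]$,
\[
0\le\int_\RR(s-x)_+^{\gamma_j}\psi(x)\,dx
\le\sqrt\eps\int_1^\infty u^{\gamma_j-\frac12}\,du\le C\sqrt\eps.
\]
Hence $0\le\int g\,\psi(x_j)\,dx_j\le C\sqrt\eps\,h_{\beta^{(j)},1}$, where
$\beta^{(j)}\in\Delta_{q-2}$ is $\beta$ with $\gamma_j$ deleted (for $q=2$, read
$h_{\beta^{(j)},1}=1$). By telescoping and Lemma \ref{lemL2},
\[
\|g-g^\circ\|\le\sum_{j=2}^q\|g-\Pi_jg\|
=\sum_{j=2}^q\Big\|\int_\RR g\,\psi(x_j)\,dx_j\Big\|\le C\sqrt\eps.
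\]

Set $F=\sqrt\eps\,I_q(h_{\gamma,1})$, $S=I_{q-1}(g)$ and $S^\circ=I_{q-1}(g^\circ)$.
The kernel $g^\circ$ is orthogonal to $\psi$ in each variable. In this situation the
factorization $I_q(\psi\otimes g^\circ)=W(\psi)S^\circ$ still holds
\cite[Proposition 1.1.2]{Nu}. Moreover $S^\circ$ is a functional of
$\{W(\chi):\chi\perp\psi\}$, so it is independent of $W(\psi)$. Thus $W(\psi)S^\circ$
has the law of $\eta S^\circ$, and by \eqref{iso},
\[
d_2(F,\eta S)\le\|F-W(\psi)S^\circ\|_2+\|S^\circ-S\|_2\le C\sqrt\eps.
\]
Finally, $Z_\gamma(1)=F/\|F\|_2$ and $\eta Z_\beta(1)=\eta S/\|\eta S\|_2$. So
\eqref{rate} follows by applying the inequality
\[
\Big\|\frac X{\|X\|_2}-\frac Y{\|Y\|_2}\Big\|_2\le\frac{2\|X-Y\|_2}{\|Y\|_2}
\]
to couplings $(X,Y)$ of $F$ and $\eta S$.

\end{document}
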